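\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\ket}[1]{|\Omega^{(2)}_{#1}\rangle}
\newcommand{\bra}[1]{\langle\Omega^{(1)}_{#1}|}

\title{\bf A short proof of the determinant formula for the six-vertex
model with a non-diagonal reflecting end}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Working only with vertex weights, we give an elementary proof of the
determinant formula of Yang et al.\ for the domain wall partition function
of the six-vertex model with a non-diagonal reflecting end. The proof uses
no Drinfeld twist, no dynamical R-matrix and no reflection equation. It
applies to every lattice size and corrects the constant prefactor of the
formula.

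\vspace{0.4cm}\noindent{\it PACS:} 02.30.Ik; 05.50.+q; 75.10.Jm
\end{abstract}

\section{Introduction}

Korepin \cite{Kor82} characterized the partition function of the six-vertex
model with domain wall (DW) boundary condition by its degree, its symmetries
and a recursive relation, and Izergin \cite{Ize87} found the determinant
with these properties. That determinant underlies the computation of scalar
products of Bethe states \cite{Kor93} and Kuperberg's enumeration of
alternating sign matrices \cite{Kup96}. Tsuchiya \cite{Tsu98} obtained its
analogue for a lattice with one reflecting end, described by a diagonal
K-matrix in the sense of Sklyanin \cite{Skl88}.

A non-diagonal K-matrix \cite{Veg93,Gho94} breaks the conservation of spin
on which these arguments rely. Yang, Chen, Feng, Hao, Hou, Shi and Zhang
\cite{Yan11} showed that, for suitable boundary states, the partition
function is still a single determinant. They pass to a face (SOS) model by
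the vertex-face correspondence, compute the creation operators in the basis
given by a factorizing Drinfeld twist, and identify the resulting sum over
permutations by comparing residues. The shortest route known to us is that
of Filali and Kitanine \cite{Fil10,Fil11}, who apply the Izergin--Korepin
method to the face model. It avoids the twist, but needs the vertex-face
correspondence, the dynamical Yang--Baxter and reflection algebras, a
crossing symmetry of the creation operator and two recursive relations. The
elliptic face model is treated in \cite{Fil12,Lam15}. Recently Belliard and
Pimenta \cite{Bel26} obtained determinants for the rational model with a
general reflecting end from a linear system, using the reflection algebra
and the $GL(2)$ invariance of the rational R-matrix.

In this paper we prove the formula of \cite{Yan11} without leaving the
vertex model. The main step concerns the vector obtained by applying one
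double row to the boundary state. After division by $\sin2u$, it is a
polynomial of degree less than $N$ in $\sin u\sin(u+\eta)$, where $N$ is the
number of sites. The reason is that the creation operator is quadratic in a
gauge parameter and annihilates the boundary state for one value of that
parameter. This lets us replace it by a combination of the two off-diagonal
entries of the monodromy matrix, whose leading terms cancel. One recursive
relation then determines the partition function, and we never need to
exchange two double rows.

Several ingredients are borrowed, although we prove them here. The
interpolation scheme is that of \cite{Kor82,Ize87}, and the recursive
relation is the non-diagonal version of one in \cite{Tsu98} (see also
\cite{Fil10}). The passage of product vectors through a vertex goes back to
Baxter \cite{Bax82} and was applied to non-diagonal boundaries in
\cite{Cao03}. A polynomial form of the double-row monodromy matrix of the
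kind we use was obtained by Baseilhac and Koizumi \cite{Bas05}. The only
result we quote without proof is the Yang--Baxter equation.

Section 2 defines the model and its boundary states. Section 3 expresses the
partition function through creation operators and computes their action on
product vectors. Section 4 establishes the degree bound. Section 5 derives
the determinant and explains why the constant prefactor printed in
\cite{Yan11} has to be changed. Section 6 concludes, and Appendix A contains
a matrix computation used in section 4.

\section{The model with a non-diagonal reflecting end}

All our identities are between meromorphic functions, so the parameters may
be taken generic. Equation numbers of \cite{Yan11} refer to the arXiv
version.

\subsection{R-matrix and K-matrix}

Let $V=\mathbb{C}^2$. The bulk weights are the entries of
$\overline R(u)=R(u)/\sin(u+\eta)$, where
\begin{equation}
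R(u)=\begin{pmatrix}\sin(u+\eta)&&&\\&\sin u&\sin\eta&\\
&\sin\eta&\sin u&\\&&&\sin(u+\eta)\end{pmatrix}\in{\rm End}(V\otimes V).
\end{equation}
Subscripts indicate the tensor factors on which a matrix acts, and $P$ is
the permutation matrix. We have $R_{12}(u)=R_{21}(u)$, $R(0)=\sin\eta\,P$,
and the Yang--Baxter equation \cite{Bax82}
\begin{equation}\label{YBE}
R_{12}(u_1-u_2)R_{13}(u_1-u_3)R_{23}(u_2-u_3)
=R_{23}(u_2-u_3)R_{13}(u_1-u_3)R_{12}(u_1-u_2).
\end{equation}
The reflecting end depends on three parameters $\la_1,\la_2,\zeta$. Put
$\la_{12}=\la_1-\la_2$, $\Lambda=\la_1+\la_2$ and
$\chi=\cos(\Lambda+2\zeta)$. Its weights are the entries of\footnote{This is
the matrix defined by (2.30) and (2.31) of \cite{Yan11}. In the list of
entries (2.5) of that paper, $\chi$ is misprinted as $\chi/2$. Our proof
works for any constant $\chi$, with $\kappa$ given by the first expression
in (\ref{kappa}), so it also covers the matrix as printed.}
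\begin{align}
K(u)&=\frac{e^{-iu}\,\hat K(u)}{\sin(\la_1+\zeta+u)\sin(\la_2+\zeta+u)},
\nonumber\\[4pt]
\hat K(u)&=\frac12\begin{pmatrix}
e^{iu}\cos\la_{12}-e^{-iu}\chi&-ie^{-i\Lambda}\sin2u\\
ie^{i\Lambda}\sin2u&e^{-iu}\cos\la_{12}-e^{iu}\chi\end{pmatrix}.\label{K}
\end{align}

\subsection{The partition function}

The lattice has $N$ lines $1,\dots,N$ with parameters $\xi_j$. They are
crossed by $N$ double rows $\bar1,\dots,\bar N$ with parameters $u_\alpha$,
each of which turns at the reflecting end. The weights of a double row form
the matrix
\[
\mathbb{T}_{\bar\alpha}(u)=\overline R_{\bar\alpha N}(u-\xi_N)\cdots
\overline R_{\bar\alpha1}(u-\xi_1)\,K_{\bar\alpha}(u)\,
\overline R_{1\bar\alpha}(u+\xi_1)\cdots\overline R_{N\bar\alpha}(u+\xi_N),
\]
and the DW partition function is
\begin{equation}\label{Z}
Z_N=\bra{N}\langle\bar\Omega^{(2)}_N|\,\mathbb{T}_{\bar1}(u_1)\cdots
\mathbb{T}_{\bar N}(u_N)\,|\bar\Omega^{(1)}_N\rangle\ket{N}.
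\end{equation}

\subsection{The four boundary states}

Introduce a column vector and a row vector,
\begin{equation}\label{vw}
v(y)=\binom{e^{-iy}}{1},\qquad w(y)=(1,\,-e^{-iy}),\qquad
w(y)v(z)=2i\,e^{-i(y+z)/2}\sin\frac{y-z}{2},
\end{equation}
and the abbreviations
\begin{equation}
\omega_k=\sin(\la_{12}+k\eta),\qquad \rho=2i\,e^{-i(\Lambda+\eta)},\qquad
s_\alpha=2\la_1+(2\alpha-N)\eta .
\end{equation}
Written in components, the boundary states in (2.36) of \cite{Yan11} are
\begin{align}
\ket{N}&=\bigotimes_{k=1}^N v\bigl(\xi_k+2\la_2-(k-1)\eta\bigr),&
\bra{N}&=\bigotimes_{k=1}^N\frac{-e^{i\xi_k}}{\rho\,\omega_{-k}}\,
w\bigl(\xi_k+2\la_2+(k+1)\eta\bigr),\label{states1}\\
|\bar\Omega^{(1)}_N\rangle&=\bigotimes_{\alpha=1}^N v(s_\alpha-u_\alpha),&
\langle\bar\Omega^{(2)}_N|&=\bigotimes_{\alpha=1}^N
\frac{e^{iu_\alpha}}{\rho\,\omega_{2\alpha-N-1}}\,w(s_\alpha+u_\alpha).
\label{states2}
\end{align}
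The scalars express the duality condition (2.27) of \cite{Yan11}. By
(\ref{vw}), the $k$-th factor of $\bra{N}$ takes the value $1$ on
$v(\xi_k+2\la_1-(k-1)\eta)$, and the $\alpha$-th factor of
$\langle\bar\Omega^{(2)}_N|$ takes the value $1$ on
$v(u_\alpha+2\la_2+(N-2\alpha+2)\eta)$.

\section{Partition function in terms of creation operators}

We clear the denominators of the weights and add the sites one at a time.
With an auxiliary space labelled $0$, set
\begin{equation}\label{U}
U_0(u)=\hat K(u),\qquad
U_n(u)=R_{0n}(u-\xi_n)\,U_{n-1}(u)\,R_{0n}(u+\xi_n).
\end{equation}
Contracting the auxiliary space gives the creation operator on
$V^{\otimes n}$,
\begin{equation}\label{B}
\B_n(u;s)=w(s+u)\,U_n(u)\,v(s-u).
\end{equation}
The definition (\ref{Z}) now reads
\begin{align}
Z_N&=W_N\prod_{\alpha=1}^N\Bigl[\rho\,\omega_{2\alpha-N-1}
\prod_{l=1}^2\sin(\la_l+\zeta+u_\alpha)
\prod_{j=1}^N\sin(u_\alpha-\xi_j+\eta)\sin(u_\alpha+\xi_j+\eta)\Bigr]^{-1},
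\label{ZW}\\
W_N&=\bra{N}\,\B_N(u_1;s_1)\cdots\B_N(u_N;s_N)\,\ket{N},\qquad W_0=1.
\label{W}
\end{align}

\subsection{Local relations}

For all $u,y\in\mathbb{C}$ and $f\in V$,
\begin{align}
R(u)\,[v(y+u+\eta)\otimes v(y)]&=\sin(u+\eta)\,v(y+u)\otimes v(y+\eta),
\label{vv}\\
[w(y+u+\eta)\otimes w(y)]\,R(u)&=\sin(u+\eta)\,w(y+u)\otimes w(y+\eta),
\label{ww}\\
[w(y+u)\otimes{\rm id}]\,R(u)\,[f\otimes v(y)]
&=\sin u\,\bigl(w(y+u+\eta)f\bigr)\,v(y-\eta),\label{wv}\\
\hat K(u)\,v(2\la_2-u)&=e^{iu}\kappa(u)\,v(2\la_2+u),\label{Kv}
\end{align}
where
\begin{equation}\label{kappa}
\kappa(u)=\tfrac12\bigl(\cos(\la_{12}+2u)-\chi\bigr)
=\sin(\la_1+\zeta+u)\sin(\la_2+\zeta-u).
\end{equation}
Indeed, the first and last components of (\ref{vv}) are trivial, and the
other two say that $\sin(u+\eta)=e^{\mp i\eta}\sin u+e^{\pm iu}\sin\eta$.
Transposing (\ref{vv}) gives (\ref{ww}), because $w(y)=v(y)^tJ$ with
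$J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and $R(u)$
is symmetric and commutes with $J\otimes J$. Both sides of (\ref{wv}) vanish
for $f=v(y+u+\eta)$, by (\ref{vv}), and both equal $\sin u\,v(y-\eta)$ for
$f=(1,0)^t$. These two vectors span $V$. Finally, the two components of
(\ref{Kv}) say that
$\cos(\la_{12}+2u)=e^{\pm2iu}\cos\la_{12}\mp ie^{\mp i\la_{12}}\sin2u$.

\subsection{Action on product vectors}

Put $t_n=2\la_2-n\eta$. We claim that
\begin{equation}\label{vac}
U_n(u)\bigl[v(t_n-u)\otimes\ket{n}\bigr]
=e^{iu}\kappa(u)\prod_{j=1}^n\sin(u+\xi_j+\eta)\sin(u-\xi_j+\eta)\;
v(t_n+u)\otimes\ket{n}.
\end{equation}
For $n=0$ this is (\ref{Kv}). For $n\ge1$, follow the vectors in the spaces
$0$ and $n$ through the three factors of (\ref{U}). By (\ref{vv}), the
induction hypothesis and (\ref{vv}) again, they change as
\begin{align*}
v(t_n-u)\otimes v(\xi_n+t_{n-1})&\to v(t_{n-1}-u)\otimes v(\xi_n+t_n)\\
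&\to v(t_{n-1}+u)\otimes v(\xi_n+t_n)\to v(t_n+u)\otimes v(\xi_n+t_{n-1}),
\end{align*}
and the scalars collected are those in (\ref{vac}).

Next let the last site carry $v(\xi_n+s+\eta)$, and apply $\B_n(u;s)$. By
(\ref{vv}), $R_{0n}(u+\xi_n)$ turns this vector into $v(\xi_n+s)$ and the
auxiliary vector into $v(s+\eta-u)$. Then (\ref{wv}) with $y=\xi_n+s$
applies to $R_{0n}(u-\xi_n)$. Hence, for every $\psi\in V^{\otimes(n-1)}$,
\begin{equation}\label{pass}
\B_n(u;s)\bigl[\psi\otimes v(\xi_n+s+\eta)\bigr]
=p(u,\xi_n)\,\bigl[\B_{n-1}(u;s+\eta)\psi\bigr]\otimes v(\xi_n+s-\eta),
\end{equation}
where
\begin{equation}\label{p}
p(u,\xi)=\sin(u-\xi)\sin(u+\xi+\eta)=x(u)-x(\xi),\qquad
x(u)=\sin u\sin(u+\eta).
\end{equation}

\section{Polynomial form of the creation operator}

Let $\Pol_n$ denote the polynomials in $x=x(u)$ of degree at most $n$ whose
coefficients are operators independent of $u$, with $\Pol_{-1}=0$. Write
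$U_n(u)=\left(\begin{smallmatrix}A_n&B_n\\C_n&D_n\end{smallmatrix}\right)$
in the auxiliary space. The K-matrix (\ref{K}) has a form that is preserved
when a site is added:
\begin{equation}\label{form}
\begin{aligned}
A_n+D_n&\in\cos u\;\Pol_n,\qquad&
B_n&\in\sin2u\,\bigl(-\tfrac i2e^{-i\Lambda}x^n+\Pol_{n-1}\bigr),\\
A_n-D_n&\in\sin u\;\Pol_n,\qquad&
C_n&\in\sin2u\,\bigl(\tfrac i2e^{i\Lambda}x^n+\Pol_{n-1}\bigr).
\end{aligned}
\end{equation}
This is checked in Appendix A by multiplying out (\ref{U}).

The operator (\ref{B}) is quadratic in $e^{-is}$:
\[
\B_N(u;s)=B_N+e^{-is}\bigl(e^{iu}A_N-e^{-iu}D_N\bigr)-e^{-2is}C_N .
\]
We can therefore eliminate $A_N$ and $D_N$ between two values of the
parameter:
\[
\B_N(u;s)-e^{i(t-s)}\B_N(u;t)
=\bigl(1-e^{i(t-s)}\bigr)\bigl(B_N+e^{-i(s+t)}C_N\bigr).
\]
Take $s=s_N=2\la_1+N\eta$ and $t=t_N=2\la_2-N\eta$, so that $s+t=2\Lambda$.
Since $w(y)v(y)=0$, equation (\ref{vac}) gives $\B_N(u;t_N)\ket{N}=0$. Thus
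\begin{equation}\label{key}
\B_N(u;s_N)\ket{N}=\bigl(1-e^{i(t_N-s_N)}\bigr)
\bigl(B_N+e^{-2i\Lambda}C_N\bigr)\ket{N}.
\end{equation}
By (\ref{form}), the terms in $x^N$ cancel in $B_N+e^{-2i\Lambda}C_N$. In
(\ref{W}) only the last operator depends on $u_N$, so we have proved:

\medskip\noindent
{\bf(I)} {\it $W_N/\sin2u_N$ is a polynomial in $x(u_N)$ of degree at most
$N-1$.}

\section{The determinant formula}

\subsection{Symmetry in the inhomogeneities}

Let $\check R=P_{k,k+1}R_{k,k+1}(\xi_k-\xi_{k+1})$, and let a prime denote
the exchange of $\xi_k$ and $\xi_{k+1}$. Applying (\ref{YBE}) once on each
side of the K-matrix gives $\check R\,U_N(u)=U'_N(u)\,\check R$, and so
$\check R\,\B_N(u;s)=\B'_N(u;s)\,\check R$. By (\ref{vv}) and (\ref{ww}),
\[
\check R\,\ket{N}=\sin(\xi_k-\xi_{k+1}+\eta)\,\ket{N}',\qquad
\bra{N}'\,\check R=\sin(\xi_k-\xi_{k+1}+\eta)\,\bra{N};
\]
here we use that the product of the scalars in (\ref{states1}) is symmetric
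in the $\xi_j$. Moving $\check R$ from one end of (\ref{W}) to the other
yields $W_N=W_N'$. Therefore:

\medskip\noindent
{\bf(II)} {\it $W_N$ is symmetric in $\xi_1,\dots,\xi_N$.}

\subsection{The recursive relation and its solution}

Set $u_N=-\xi_N$ and compute $\B_N(u_N;s_N)\ket{N}$. The first matrix to act
is $R_{0N}(0)=\sin\eta\,P_{0N}$. It puts $v(\xi_N+s_N)$ on site $N$ and
$v(t_{N-1}-u_N)$ in the auxiliary space. Now (\ref{vac}) applies to
$U_{N-1}(u_N)$, and (\ref{wv}) applies to the remaining matrix
$R_{0N}(2u_N)$. Since
$w(s_N+u_N+\eta)\,v(t_{N-1}+u_N)=\rho\,e^{-iu_N}\omega_N$, the result is
\[
\rho\,\omega_N\sin\eta\,\sin2u_N\,\kappa(-\xi_N)\,E_N\;
\ket{N-1}\otimes v(\xi_N+s_N-\eta),
\]
where
\[
E_N=\prod_{j<N}\sin(\xi_j-\xi_N+\eta)\sin(\eta-\xi_j-\xi_N).
\]
Because $s_\alpha-\eta=s_{\alpha-1}+\eta$, relation (\ref{pass}) carries the
last site through each of the other $N-1$ operators in turn. It leaves the
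operators $\B_{N-1}(u_\alpha;s_\alpha+\eta)$, which are exactly those in
$W_{N-1}$. The last site ends in the state
$v(\xi_N+s_1-\eta)=v(\xi_N+2\la_1-(N-1)\eta)$, on which the last factor of
$\bra{N}$ takes the value $1$. Hence:

\medskip\noindent
{\bf(III)} {\it At $u_N=-\xi_N$,}
\begin{equation}\label{recW}
W_N=\rho\,\omega_N\sin\eta\,\sin2u_N\,\kappa(-\xi_N)\,E_N
\prod_{\alpha<N}p(u_\alpha,\xi_N)\;W_{N-1}.
\end{equation}

To solve this relation, put $\Delta_0=1$ and
\begin{equation}\label{Delta}
\Delta_N=\frac{\det\Bigl[\prod_{k\ne j}p(u_\alpha,\xi_k)\,
p(u_\alpha,-\xi_k)\Bigr]_{\alpha,j=1}^N}
{\prod_{\alpha>\beta}p(u_\alpha,u_\beta)\,
\prod_{k<l}(\sin^2\xi_k-\sin^2\xi_l)} .
\end{equation}
The numerator and the denominator are both antisymmetric in the $\xi_j$, so
$\Delta_N$ is symmetric. By (\ref{p}), the numerator is a polynomial in
$x(u_N)$ of degree at most $2N-2$ which vanishes at $x(u_N)=x(u_\beta)$ for
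$\beta<N$. So $\Delta_N$ is a polynomial in $x(u_N)$ of degree at most
$N-1$. At $u_N=-\xi_N$ only the last entry of the last row survives, and
\[
\Delta_N=\prod_{k<N}\frac{p(-\xi_N,\xi_k)\,p(-\xi_N,-\xi_k)}
{\sin^2\xi_k-\sin^2\xi_N}\,
\prod_{\alpha<N}\frac{p(u_\alpha,\xi_N)\,p(u_\alpha,-\xi_N)}
{p(-\xi_N,u_\alpha)}\;\Delta_{N-1}.
\]
Since $\sin^2\xi_k-\sin^2\xi_N=\sin(\xi_k-\xi_N)\sin(\xi_k+\xi_N)$, the first
product is $(-1)^{N-1}E_N$. Since $p$ is antisymmetric, the second is
$(-1)^{N-1}\prod_{\alpha<N}p(u_\alpha,\xi_N)$. It follows that the right-hand
side of
\begin{equation}\label{WDelta}
W_N=\Delta_N\prod_{k=1}^N
\bigl[\rho\,\omega_k\sin\eta\,\sin2u_k\,\kappa(-\xi_k)\bigr]
\end{equation}
also has the properties (I), (II) and (III).

We now prove (\ref{WDelta}) by induction, the case $N=0$ being trivial. If
it holds for $N-1$, then by (III) its two sides agree at $u_N=-\xi_N$, and by
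(II) they agree at $u_N=-\xi_j$ for every $j$. For generic $\xi_j$ the $N$
numbers $x(-\xi_j)$ are distinct and $\sin2\xi_j\neq0$. By (I), the two sides
are equal.

Finally, insert (\ref{WDelta}) in (\ref{ZW}) and take the factor
$\prod_kp(u_\alpha,\xi_k)p(u_\alpha,-\xi_k)$ out of row $\alpha$ of the
determinant. This gives the result.

\medskip\noindent
{\bf Theorem.} {\it For every $N\ge1$, the partition function {\rm(\ref{Z})}
is
\begin{equation}\label{main}
Z_N=\prod_{k=1}^N\frac{\sin(\la_{12}+k\eta)}{\sin(\la_{12}+(2k-N-1)\eta)}\,
\prod_{\alpha,j=1}^N\frac{\sin(u_\alpha+\xi_j)}{\sin(u_\alpha+\xi_j+\eta)}\;
\mathcal{Z}_N,
\end{equation}
where
\begin{equation}\label{calZ}
\mathcal{Z}_N=\frac{\prod_{\alpha,j=1}^N\sin(u_\alpha-\xi_j)
\sin(u_\alpha+\xi_j+\eta)\;\det\mathcal{N}}
{\prod_{\alpha>\beta}\sin(u_\alpha-u_\beta)\sin(u_\alpha+u_\beta+\eta)
\prod_{k<l}\sin(\xi_k-\xi_l)\sin(\xi_k+\xi_l)}
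\end{equation}
and $\mathcal{N}$ is the $N\times N$ matrix with entries}
\begin{align}
\mathcal{N}_{\alpha j}={}&\frac{\sin(\la_1+\zeta-\xi_j)\sin(\la_2+\zeta+\xi_j)}
{\sin(\la_1+\zeta+u_\alpha)\sin(\la_2+\zeta+u_\alpha)}\nonumber\\
&\times\frac{\sin\eta\,\sin2u_\alpha}
{\sin(u_\alpha-\xi_j)\sin(u_\alpha+\xi_j+\eta)
\sin(u_\alpha-\xi_j+\eta)\sin(u_\alpha+\xi_j)} .\label{N}
\end{align}

\medskip
Equations (\ref{calZ}) and (\ref{N}) are (5.6) and (5.7) of \cite{Yan11}.
Equation (\ref{main}) is (5.8) of that paper, except for the first product,
which depends only on $\la_{12}$ and $\eta$. There it is printed as
$\prod_{k=1}^M\omega_{2k}\,\omega_{1-2k}/(\omega_k\,\omega_{1-k})$, where the
context indicates $N=2M$. That expression cannot be correct, because it has a
pole at $\la_{12}=0$. For even $N$ the weights and the states
(\ref{states1}), (\ref{states2}) are regular there, while $\mathcal{Z}_N$
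does not vanish identically there. For $N=2M$ the product in (\ref{main})
equals $\prod_{k=1}^M\omega_{2k}/\omega_{1-2k}$. As a separate check, its
values for $N$ and $N-1$ have the ratio
$\prod_{k=1}^N\omega_{2k-N}/\omega_{2k-N-1}$. This is the height-dependent
factor in the recursive relations of \cite{Fil10}, with $\theta=-\la_{12}$
and $\sinh$ replaced by $\sin$.

\section{Conclusions}

We have derived the determinant (\ref{main}) from the Yang--Baxter equation,
the local relations (\ref{vv})--(\ref{Kv}) and the form (\ref{form}) of the
double-row monodromy matrix. Identity (\ref{key}) reduces the problem to
interpolation at $N$ points in one spectral parameter. For this reason the
symmetry of $Z_N$ in the $u_\alpha$, which \cite{Fil10} derives beforehand
from the dynamical reflection algebra, is here a corollary of the formula.
Lagrange's interpolation formula at these $N$ points is the recursive
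relation (5.5) of \cite{Yan11}, which is thus also obtained without the
Drinfeld twist.

\appendix
\section*{Appendix A: Proof of the form (\ref{form})}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We use induction on $n$.

\begin{itemize}
\item For $n=0$, (\ref{K}) gives $A_0+D_0=(\cos\la_{12}-\chi)\cos u$ and
$A_0-D_0=i(\cos\la_{12}+\chi)\sin u$, and the off-diagonal entries are as
stated.

\item Suppose that (\ref{form}) holds for the entries $A,B,C,D$ of $U_{n-1}$.
Put $\xi=\xi_n$, $a_\pm=\sin(u\pm\xi+\eta)$, $b_\pm=\sin(u\pm\xi)$ and
$c=\sin\eta$. As matrices in the space $n$, the entries of (\ref{U}) are
\begin{align*}
A_n&=\begin{pmatrix}a_-a_+A&ca_-B\\ca_+C&b_-b_+A+c^2D\end{pmatrix},&
B_n&=\begin{pmatrix}a_-b_+B&0\\c(b_-A+b_+D)&b_-a_+B\end{pmatrix},\\
C_n&=\begin{pmatrix}b_-a_+C&c(b_+A+b_-D)\\0&a_-b_+C\end{pmatrix},&
D_n&=\begin{pmatrix}b_-b_+D+c^2A&ca_+B\\ca_-C&a_-a_+D\end{pmatrix}.
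\end{align*}
The statements about $B_n$ and $C_n$ follow from $b_-a_+=x-x(\xi)$,
$a_-b_+=x-x(-\xi)$ and
\[
b_\mp A+b_\pm D=\cos\xi\sin u\,(A+D)\mp\sin\xi\cos u\,(A-D)
\in\sin2u\;\Pol_{n-1}.
\]
The off-diagonal entries of $A_n\pm D_n$ are $c(a_-\pm a_+)B$ and
$c(a_+\pm a_-)C$. They have the required form because
$\cos u\cos(u+\eta)=\cos\eta-x$, so that
\[
(a_++a_-)\sin2u=4x\cos\xi\cos u,\qquad
(a_+-a_-)\sin2u=4(\cos\eta-x)\sin\xi\sin u .
\]
The two diagonal entries of $A_n\pm D_n$ are
$f_\pm(A\pm D)+g_\pm(A\mp D)$ and $f_\pm(A\pm D)-g_\pm(A\mp D)$, where
\begin{align*}
2f_\pm&=a_-a_++b_-b_+\pm c^2=2x\cos\eta-2\sin^2\xi+c^2\pm c^2,\\
2g_\pm&=a_-a_+-b_-b_+\pm c^2=c\,\bigl(\sin(2u+\eta)\pm\sin\eta\bigr).
\end{align*}
They also have the required form, because $f_\pm$ is linear in $x$ and
\[
g_+\sin u=c\,x\cos u,\qquad g_-\cos u=c\,(\cos\eta-x)\sin u .
\]
\end{itemize}
Hence (\ref{form}) holds for all $n$.

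\end{document}
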